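# The wave trace at closed geodesics passing geometrically through cone points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading singularity of the wave trace of a compact conic manifold at a nondegenerate closed geodesic with any number of geometric and non-geometric passages through cone points. The dimension $n\ge2$ is arbitrary, and the cones need not be products. A non-geometric passage gains $(n-1)/2$ derivatives. A geometric passage gains $(n-2)/4$ derivatives and, for a generic non-product metric, a further factor $(\log\lambda)^{-n/4}$. This proves and strengthens the regularity at geometric lengths suggested by Wunsch. We also prove the sharp endpoint form of his Poisson relation, with no nondegeneracy hypothesis.

## 1. Introduction

Let $X$ be a compact conic manifold of dimension $n=d+1\ge2$. Near each boundary component $Y$, the link of a cone point, the metric has the normal form $g=dx^2+x^2h(x)$, where $h(x)$ is a smooth family of metrics on $Y$ [MW]. Let $\Delta$ be the Friedrichs Laplacian, and put
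$$P=\sqrt\Delta,\quad U(t)=e^{-itP},\quad h_0=h(0),\quad \nu=\sqrt{\Delta_{h_0}+(n-2)^2/4},\quad K(v)=\tfrac12\partial_xh(v,v)|_{x=0}.$$

A *diffractive geodesic* that reaches $Y$ at $y^-$ may leave from any $y^+\in Y$. This passage is *geometric* if an $h_0$-geodesic of length $\pi$ joins $y^-$ to $y^+$. A geodesic is geometric if all its passages, if any, are geometric. Let $\mathrm{Dif}$ and $\mathrm{Geo}$ consist of $0$ and $\pm$ the lengths of closed diffractive and closed geometric geodesics, respectively.

For $\psi\in C_c^\infty(\mathbb R)$ put
$$\mathcal T_\psi(\lambda)=\int\psi(t)e^{it\lambda}\operatorname{Tr}U(t)\,dt .$$
This decays rapidly as $\lambda\to-\infty$. A bound $O(\lambda^{-a})$ as $\lambda\to+\infty$ places $\psi\operatorname{Tr}U$ in the Zygmund class $C_*^{a-1}$.

### Previous results

* Wunsch [Wu] proved that $\operatorname{Tr}\cos tP\in C^{-n-0}(\mathbb R)\cap C^{-1-0}(\mathbb R\setminus\mathrm{Geo})\cap C^\infty(\mathbb R\setminus\mathrm{Dif})$. He suggested that $C^{-1-0}$ regularity might also hold at geometric lengths under a suitable nondegeneracy assumption. He also asked for a filtration by the number of diffractions, and whether there is a trace formula of Duistermaat–Guillemin type [DG].
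* Ford and Wunsch [FW] found the leading singularity when the cone points are nonconjugate and *no* passage is geometric.
* On *flat surfaces*, Hillairet [Hi] treated orbits with at most one geometric passage, as well as cylinders of periodic orbits. Ford, Hassell and Hillairet [FHH] treated an isolated orbit with two geometric passages. Multiple geometric diffraction in polygons was studied heuristically in [BPS].

I know of no earlier trace formula for geometric passages through general curved cones, or through general cones of dimension $n\geq 3$.

### New results

**Theorem 1.** *On every compact conic manifold, $\mathcal T_\psi(\lambda)=O(1)$ if $\operatorname{supp}\psi\cap\mathrm{Geo}=\emptyset$. Hence, locally,*
$$\operatorname{Tr}\cos tP\in C_*^{-n}(\mathbb R)\cap C_*^{-1}(\mathbb R\setminus\mathrm{Geo})\cap C^\infty(\mathbb R\setminus\mathrm{Dif}).$$

This is a short consequence of the propagator estimate in [FW]. The main result is Theorem 2, which requires some notation.

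Let $\gamma$ be an oriented closed diffractive geodesic of length $L$ and primitive length $L^\#$, with passages $(y_j^-,y_j^+)$, $j\in\mathbb Z/k$, $k\ge1$. Let $G$ be the set of geometric passages, $k_g=|G|$, and $k_d=k-k_g$. The finite part "f.p." of an integral is obtained by removing $\varepsilon$-neighborhoods of its singular endpoints, discarding multiples of $\varepsilon^{-1}$ and $\log\varepsilon$, and letting $\varepsilon\to0$.

*Segments.* Let $\gamma_j$, of length $\ell_j$, run from passage $j$ to passage $j+1$. Near an end, a normal Jacobi field is $J=y(x)\cdot\partial_y$, and it has an end value $\lim_{x\to0}xy(x)\in TY$ (see §3). Let $A_j(t)$ be the Jacobi matrix in a parallel orthonormal frame with $A_j(0)=0$ and $A_j'(0)=\mathrm{Id}$. We assume:

**(N1)** $\Theta_j:=|\det A_j(\ell_j)|\ne0$ for all $j$.

Let $m_j$ be the number of conjugate points in $(0,\ell_j)$, counted with multiplicity. For the Jacobi field $J$ with end values $b,b'$, put
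$$I_j(b,b')=\mathrm{f.p.}\int_0^{\ell_j}\big(|J'|^2-\langle R(J,\dot\gamma)\dot\gamma,J\rangle\big)dt .$$

*Passages.* For $j\notin G$, the kernel of $e^{-i\pi\nu}$ is smooth at $(y_j^+,y_j^-)$. Call its value $D_j$. For $j\in G$ we assume:

**(N2)** $y_j^-$ and $y_j^+$ are not conjugate along any unit speed link geodesic $\sigma:[0,\pi]\to Y$ from $y_j^-$ to $y_j^+$.

This is automatic if $n=2$, and it implies that there are finitely many such $\sigma$. Let $m(\sigma)$ be the Morse index of $\sigma$, and let $\Theta(\sigma)$ be the absolute determinant of its normal Jacobi matrix at $\pi$. Put
$$v^-=\dot\sigma(0),\qquad v^+=-\dot\sigma(\pi),\qquad c(\sigma)=(2\pi)^{-n/2}e^{-i\pi(n-2)/4}\,i^{-m(\sigma)}\Theta(\sigma)^{-1/2},$$
$$\alpha=K(v^-)+K(v^+),\qquad \beta=\tfrac32\alpha+\mathrm{f.p.}\int_0^\pi\frac{K(\dot\sigma(\theta))}{\sin\theta}\,d\theta .$$

For a choice $\boldsymbol\sigma=(\sigma_j)_{j\in G}$ and $s\in[0,\infty)^G$, with $s_j=0$ for $j\notin G$, define
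$$q_{\boldsymbol\sigma}(s)=\tfrac12\sum_jI_j(s_jv_j^+,s_{j+1}v_{j+1}^-)+\sum_{j\in G}\beta_js_j^2,\qquad
\varphi_{\boldsymbol\sigma}(s)=q_{\boldsymbol\sigma}(s)+\sum_{j\in G}\alpha_js_j^2\log\frac1{s_j}.$$
One may think of $s_j$ as the distance by which a nearby path misses the $j$th cone point. Our last assumption is:

**(N3)** For every $\boldsymbol\sigma$, the only $s\in[0,\infty)^G$ with $\alpha_js_j=0$ and $s_j\partial_jq_{\boldsymbol\sigma}(s)=0$ for all $j\in G$ is $s=0$.

This is automatic if all $\alpha_j\neq0$. It also holds if the principal minors of $q_{\boldsymbol\sigma}$ are nonzero.

We call $\gamma$ *nondegenerate* if (N1)–(N3) hold. A closed geodesic missing the cone points is nondegenerate if $1$ is not an eigenvalue of its linearized Poincaré map. Finally, put
$$a(\gamma)=k_d\frac{n-1}2+k_g\frac{n-2}4,\qquad
C_\gamma=(2\pi)^{\frac{k(n-1)}2}e^{\frac{i\pi k(n-3)}4}\prod_ji^{-m_j}\Theta_j^{-1/2}\prod_{j\notin G}D_j,$$
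$$\mathcal J_{\boldsymbol\sigma}(\lambda)=\lambda^{nk_g/4}\int_{(0,\infty)^G}e^{i\lambda\varphi_{\boldsymbol\sigma}(s)}\chi(s)\prod_{j\in G}s_j^{n/2-1}\,ds .$$
Here $\chi$ is a cutoff of small support, equal to $1$ near $0$. An integral over no variables equals $1$.

**Theorem 2.** *Let $L>0$, and suppose that all closed diffractive geodesics of length $L$ are nondegenerate. Then there are finitely many of them, and $L$ is not an accumulation point of $\mathrm{Dif}$. If $\psi=1$ near $L$ and $\psi$ has small support, then $\mathcal T_\psi=\sum_\gamma\mathcal T_\gamma+O(\lambda^{-\infty})$. Geodesics missing the cone points contribute their Duistermaat–Guillemin terms. For the others, and every $\varepsilon>0$,*
$$\mathcal T_\gamma(\lambda)=L^\#e^{i\lambda L}\lambda^{-a(\gamma)}\Big(C_\gamma\sum_{\boldsymbol\sigma}\mathcal J_{\boldsymbol\sigma}(\lambda)\prod_{j\in G}c(\sigma_j)+O(\lambda^{-1/4+\varepsilon})\Big).\tag{1}$$
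*Moreover, with $G_0=\{j\in G:\alpha_j=0\}$ and $G_1=G\setminus G_0$,*
$$\lim_{\lambda\to\infty}(\log\lambda)^{\frac{n|G_1|}4}\mathcal J_{\boldsymbol\sigma}(\lambda)=\prod_{j\in G_1}\frac{\Gamma(n/4)}2\Big(\frac2{|\alpha_j|}\Big)^{\frac n4}e^{\frac{i\pi n}8\operatorname{sgn}\alpha_j}\int_{(0,\infty)^{G_0}}e^{iq_{\boldsymbol\sigma}(t)}\prod_{j\in G_0}t_j^{n/2-1}dt,\tag{2}$$
*where the last integral is oscillatory and $t_j=0$ for $j\in G_1$.*

*In particular, near $L$ we have $\operatorname{Tr}\cos tP\in C_*^{-1+\min_\gamma a(\gamma)}\subset C_*^{-1}$, where $a(\gamma)=0$ if $k=0$.*

When $G=\emptyset$, (1) is the formula of [FW], apart from the power of $2\pi$ printed in its arXiv version. Our normalization is checked in §7.

**Theorem 3.** *(a) There is a conic surface on which $O(1)$ in Theorem 1 cannot be replaced by $o(1)$.*

*(b) In every dimension $n\ge2$ there are a conic manifold and $L\in\mathrm{Geo}$ such that*
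$$\mathcal T_\psi(\lambda)\sim Ce^{i\lambda L}\lambda^{-(n-2)/4}(\log\lambda)^{-n/4},\qquad C\ne0 .$$

Thus conic wave traces do not in general have classical, or even polyhomogeneous, expansions.

The proof of Theorem 2 reduces the trace to transfer operators on the links, in the spirit of [SZ]. We use the standard calculus of semiclassical Fourier integral operators (FIOs), stationary phase, and the microlocal Cauchy problem for operators of real principal type; see [Z].

## 2. Traces with insertions, and proof of Theorem 1

Let $\Sigma$ be $S^*X^\circ$, compactified by adding one point for each cone point. Diffractive geodesics are continuous curves in $\Sigma$, and they can be concatenated there. Those of bounded length form a compact family, and limits of geometric geodesics are geometric [Wu, §2].

Let $\mathcal D_s$ be the domain of $\langle P\rangle^s$. "Smoothing" means mapping $\mathcal D_{-\infty}$ to $\mathcal D_\infty$. Let $\mathcal Q$ be the algebra generated by $\Psi_c^0(X^\circ)$, the smoothing operators, and the smooth functions that are constant near each cone point. Its elements preserve every $\mathcal D_s$ and have microsupports $\mathrm{WF}'Q\subset\Sigma$. Finite propagation speed gives $[P,\mathcal Q]\subset\mathcal Q$.

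We use two published facts.

**(P)** ([MW]; see also [Wu, §3], [FW].) If $Q,Q'\in\mathcal Q$ and no diffractive geodesic of length $t_0\ge0$ runs from $\mathrm{WF}'Q$ to $\mathrm{WF}'Q'$, then $Q'U(t)Q$ is smoothing, smoothly in $t$ near $t_0$.

**(D)** ([MW], [FW]; restated in [HW, §2].) Let $Q,Q'\in\Psi_c^0(X^\circ)$ be supported near a cone point and let $t_0>0$ be small. Suppose no geometric geodesic of length $t_0$ runs from $\mathrm{WF}'Q$ to $\mathrm{WF}'Q'$. Then for $t$ near $t_0$ the kernel of $Q'U(t)Q$ is $\int_1^\infty e^{i\xi(x+x'-t)}a\,d\xi$ with $a\in S^0$, modulo a smooth kernel.

For $Q_l\in\mathcal Q$ and $\theta_1\le\dots\le\theta_N\le\theta_1+1$, define
$$\langle Q_1(\theta_1)\cdots Q_N(\theta_N)\rangle(t)=\operatorname{Tr}\big[U((1+\theta_1-\theta_N)t)Q_N\cdots Q_2U((\theta_2-\theta_1)t)Q_1\big].$$
Insertions at arbitrary points of $\mathbb R/\mathbb Z$ are first put in cyclic order. Applying $\partial_t+iP$ to the word in brackets gives a sum of words of the same type, containing commutators $[P,Q_l]$. The word is therefore smoothing after integration against a test function of $t$, and its trace is a distribution.

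**Lemma 4** (after [Wu]). *This distribution is smooth near $t=L$, locally uniformly in $\theta$, unless some closed diffractive geodesic $c$ of length $L$ satisfies $c(\theta_lL)\in\mathrm{WF}'Q_l$ for all $l$.*

*Proof.* A word is smoothing if no geodesic visits its microsupports at the prescribed times. This follows from (P) by induction: split the second insertion into a part near the flowout of the first and a part away from it.

Now let $W$ be our word, and suppose there is no such closed geodesic. By compactness there are a partition $1=\sum Q'_m$ in $\mathcal Q$ and operators $Q''_m$, microlocally $1$ near $\mathrm{WF}'Q_m'$, such that each $Q_m'WQ_m''$ is smoothing. Then
$$\operatorname{Tr}W=\sum_m\operatorname{Tr}Q'_mWQ_m''+\sum_m\operatorname{Tr}(1-Q_m'')Q_m'W$$
is smooth. ∎

**Proof of Theorem 1.** The $C_*^{-n}$ statement follows from the Weyl bound $O(\lambda^n)$ for the counting function, and the $C^\infty$ statement follows from Lemma 4. By symmetry it remains to work near $0<L\notin\mathrm{Geo}$.

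Fix $N$ large, put $\tau=L/N$, and insert a fine partition of unity from $\mathcal Q$ at each $\theta=l/N$. We claim that each word allowed by Lemma 4 contains, cyclically, a block
$$Q''U(t/N)Q'U(t/N)Q$$
in which $Q,Q''$ are interior operators near a cone point and no geometric geodesic of length $2\tau$ joins their microsupports.

If not, refine the partition and take a limit of closed geodesics that follow offending words. The limit has length $L$, so it has a non-geometric passage. Since the geometric relation is closed, the block centered at the grid time nearest this passage eventually has the claimed property. This is a contradiction.

Write $Q'$ as a constant plus finely microlocalized interior operators, ignoring parts that are irrelevant by (P). The constant gives a factor $Q''U(2t/N)Q$ covered by (D). For each sufficiently fine interior piece, at least one half of the block is covered by (D). Otherwise we could concatenate two geometric geodesics in the limit.

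It therefore suffices to consider $\operatorname{Tr}[W(t)B(t)]$, where $B(t)$ has kernel $\int_1^\infty e^{i\xi(x+x'-ct)}a\,d\xi$ and $W(t)$ is a word of total time $(1-c)t$.

For $b\in C_c^\infty$ supported in the open collar, $(\Delta-\xi^2)^m(e^{i\xi x}b)=O_{L^2}(\xi^m)$. Since $|P-\xi|\le|\Delta-\xi^2|/\xi$, we get $(P-\xi)^m(e^{i\xi x}b)=O_{L^2}(1)$. Commuting $P$ through $W$ shows that all $t$-derivatives of $e^{i(1-c)t\xi}W(t)(e^{i\xi x}b)$ are bounded in $L^2$, uniformly in $\xi$.

Expand $a$ in a rapidly convergent series of products of functions of the left and right variables. This gives
$$\operatorname{Tr}[W(t)B(t)]=\int_1^\infty e^{-it\xi}\tilde a(t,\xi)\,d\xi,\qquad\partial_t^m\tilde a=O(1)\ \text{ for all }m.$$
Its localized Fourier transform is bounded by $C\int\langle\lambda-\xi\rangle^{-2}d\xi$. ∎

## 3. The classical phase

Fix a nondegenerate $\gamma$ with $k\ge1$. Choose $x_0$ small; in particular, $\gamma$ meets $\{x\le10x_0\}$ only in radial pieces adjacent to its passages.

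A nearby geodesic crosses $\{x=x_0\}$ before and after each passage, at points $(y^\mp,\eta^\mp)\in T^*Y$. Using normal coordinates centered at $y_j^\pm$, write
$$z_j=(y^+,y^-),\qquad\zeta_j=(\zeta_j^+,\zeta_j^-)=(\eta^+,-\eta^-).$$
Thus $\gamma$ corresponds to $z=\zeta=0$. We identify vectors with covectors, and $K$ with a symmetric endomorphism, using $h_0$. At each end of a segment put
$$N(\zeta)=\mathrm{f.p.}\int_0^{x_0}|\zeta|^2_{h(x)}x^{-2}dx,$$
where $|\cdot|_{h(x)}$ is the norm on covectors.

### 3.1. Segments

At either end of a segment, the linearized geodesic equations say that $\zeta$ is constant and $dy/dx=x^{-2}h(x)^{-1}\zeta$. Hence
$$y(x)=-\zeta/x-2K\zeta\log x+y_0+O(x).\tag{3}$$
The end value of the Jacobi field is $-\zeta$. So (N1) says that $\zeta$ is a coordinate system on the Lagrangian formed by the $k$-tuples of geodesics near the truncated segments.

On this Lagrangian put
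$$W(\zeta)=(\text{total length})-(L-2kx_0)+z\cdot\zeta .$$
The first variation formula gives $z=W'(\zeta)$. In particular $W(0)=0$ and $W'(0)=0$.

**Lemma 5.** *The quadratic part of $W$ is*
$$W_2(\zeta)=\tfrac12\sum_jI_j(-\zeta_j^+,-\zeta_{j+1}^-)+\sum_{j,\pm}\big(\tfrac12N(\zeta_j^\pm)+\tfrac32K(\zeta_j^\pm)\big).$$

*Proof.* By Euler's identity, $2W_2$ is the sum over all ends of $\zeta\cdot y(x_0)=\zeta\cdot y_0+N(\zeta)$.

The shape operator of $\{x=\text{const}\}$ is $x^{-1}+K+O(x)$. For $J=y(x)\cdot\partial_y$, equation (3) gives
$$|J|^2=|\zeta|^2+x\big(2K(\zeta)+4K(\zeta)\log x-2\zeta\cdot y_0\big)+o(x),$$
$$\langle J,\nabla_xJ\rangle=\zeta\cdot y+|J|^2/x+K(\zeta)+o(1)=-\zeta\cdot y_0+3K(\zeta)+2K(\zeta)\log x+o(1).$$
Integration by parts now shows that $I_j$ is the sum of $\zeta\cdot y_0-3K(\zeta)$ over the two ends of $\gamma_j$. ∎

### 3.2. Geodesics that nearly hit a cone point

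Consider one passage and drop the index $j$. For each $\sigma$, let $\pi+w(z)$ be the length of the link geodesic near $\sigma$ with endpoints $z$. By (N2), $w$ is smooth, and $dw(0)=-(v^+,v^-)$. Complete $w$ to coordinates $(w,z')$ centered at $0$.

**Lemma 6.** *Consider the geodesics in $\{x\le x_0\}$ that miss the cone point and have $(z,\zeta)$ near $0$. They form one family for each $\sigma$; in particular there are none at a non-geometric passage. The family belonging to $\sigma$ is given by $\partial_s\Phi_\sigma=0$, $\zeta=\partial_z\Phi_\sigma$, where*
$$\Phi_\sigma(z,s)=sw+F(z',s),\qquad s>0\text{ small}.$$
*On this family, $\Phi_\sigma$ equals the length minus $2x_0$. All derivatives $(s\partial_s)^l\partial_{z'}^mF$ are $O(s^2|\log s|)$, and*
$$F(0,s)=s^2\Big(\alpha\log\frac1s+\beta-\tfrac32\alpha-\tfrac12N(v^+)-\tfrac12N(v^-)\Big)+O(s^3\log^2s).\tag{4}$$

*Proof.* Consider geodesics with $|\eta^-|_{h_0}\in[\rho/3,3\rho]$, and set $x=\rho r$, $\eta=\rho\tilde\eta$. They lie in
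$$\xi^2+p^2/r^2=1,\qquad p=|\tilde\eta|_{h(\rho r)} .$$
Along them $d\log p=O(|dx|)$, so $p\in[1/4,4]$ if $x_0$ is small.

On $r\le8$ the flow depends smoothly on $\rho\ge0$. On $8\le r\le x_0/\rho$ we use $r$ as time. The Hamiltonian is then, up to sign,
$$\sqrt{1-p^2/r^2}-1=r^{-2}H(1/r,\rho r,y,\tilde\eta),$$
with $H$ smooth. When $\rho=0$ we let $r$ run to infinity. This is the product cone, whose scattering map is the time-$\pi$ geodesic flow of $h_0$. The Hamiltonians for $\rho$ and for $0$ differ in $L^1(dr;C^m)$ by at most
$$C_m\int_8^{x_0/\rho}\frac{\rho\,dr}r+C_m\int_{x_0/\rho}^\infty\frac{dr}{r^2}=O(\rho|\log\rho|).\tag{5}$$
By Gronwall's inequality, the rescaled trajectories and scattering maps are $O(\rho|\log\rho|)$-close in every $C^m$.

Near $z=0$, the limiting Lagrangian is the union over $\sigma$ of $\{w=0,\ \tilde\zeta=\tilde s\,dw\}$. Write $\zeta=s\,dw+\zeta'\cdot dz'$. Each perturbed piece is then a graph over $(z',s/\rho)$, on which $w$ and $\zeta'/\rho$ are $O(\rho|\log\rho|)$ with all derivatives. Put $F=\text{length}-2x_0-sw$. Then $dF=\zeta'\cdot dz'-w\,ds$, and $F\to0$ as $s\to0$. This proves everything except (4).

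For the product metric the length is $2x_0\cos(w/2)$. Hence $s=-x_0\sin(w/2)=|\eta|$ and $F=s^2/x_0+O(s^4)$.

Now interpolate linearly between the dual metrics $h_0^{-1}$ and $h(x)^{-1}$. The preceding estimates are uniform along the interpolation. By the first variation formula, the derivative of $F$ along it, at fixed $(z',s)$, is
$$-\tfrac12\int\big(|\eta|^2_{h(x)}-|\eta|^2_{h_0}\big)x^{-2}\,dt .$$
The integrand is $\rho^2/x$ times a smooth function of $(x,y,\tilde\eta)$, and $\int dt/x=O(|\log\rho|)$. So for $z'=0$, with error $O(s^3\log^2s)$, we may evaluate the integral along the product geodesic
$$y=\sigma(\theta),\quad\eta=s\dot\sigma(\theta),\quad x=s/\sin\theta\le x_0,\quad dt=x^2d\theta/s .$$
Write $|\dot\sigma(\theta)|^2_{h(x)}=1-2xK(\dot\sigma(\theta))+x^2e(x,\theta)$ for the covector norm. The result is
$$s^2\Big(\alpha\log\frac{x_0}s+\beta-\tfrac32\alpha\Big)-\frac{s^2}2\int_0^{x_0}\big(e(x,0)+e(x,\pi)\big)dx+O(s^3|\log s|).$$
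Finally, $N(v^-)=-1/x_0-2K(v^-)\log x_0+\int_0^{x_0}e(x,0)\,dx$, and similarly for $v^+$. Adding the product value $s^2/x_0$ gives (4). ∎

### 3.3. The reduced phase

Fix $\boldsymbol\sigma$ and a subset $G'\subset G$. For small $s\in(0,\infty)^{G'}$, extended by zero to the other indices, put
$$\Psi(z,\zeta,s)=W(\zeta)-z\cdot\zeta+\sum_{j\in G'}\Phi_{\sigma_j}(z_j,s_j).$$
As a function of $(z,\zeta)$, this is an $O(|s|)$ perturbation of $W-z\cdot\zeta$. It therefore has a unique small critical point, which is uniformly nondegenerate. Let $\tilde\varphi(s)$ be the critical value, and write $\nabla_b=(s_j\partial_{s_j})_{j\in G'}$.

**Lemma 7.** *For small $s$, we have $\tilde\varphi-\varphi_{\boldsymbol\sigma}=O(|s|^3\log^2|s|)$. Both $\varphi=\tilde\varphi$ and $\varphi=\varphi_{\boldsymbol\sigma}$ satisfy*
$$|\nabla_b\varphi|\ge c|s|^2,\qquad|\nabla_b^m\varphi|\le C_m|s|^2\big|\log|s|\big|.\tag{6}$$

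*Proof.* At the critical point, $z=O(|s|)$ and $\zeta_j=-s_j(v_j^+,v_j^-)+O(|s|^2|\log|s||)$. Therefore
$$\tilde\varphi=W_2\big((-s_jv_j^\pm)_{j,\pm}\big)+\sum_{j\in G'}F_j(0,s_j)+O(|s|^3|\log|s||).$$
Lemma 5 and (4) give the first assertion; the terms $N(v^\pm)$ cancel.

By implicit differentiation, all $\nabla_b$-derivatives of the critical point are $O(|s|)$. The upper bounds for $\tilde\varphi$ then follow from $s_j\partial_j\tilde\varphi=s_jw_j+s_j\partial_sF_j$. Those for $\varphi_{\boldsymbol\sigma}$ are immediate.

Suppose the lower bound fails for $\varphi_{\boldsymbol\sigma}$. Then along some sequence with $s\to0$ and $s/|s|\to\omega$,
$$\omega_j\partial_jq_{\boldsymbol\sigma}(\omega)+\alpha_j\frac{s_j^2}{|s|^2}\Big(2\log\frac1{s_j}-1\Big)\to0\qquad(j\in G').$$
If $\alpha_j\ne0$, this forces $\omega_j=0$. If $\alpha_j=0$, it forces $\omega_j\partial_jq_{\boldsymbol\sigma}(\omega)=0$. This contradicts (N3).

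Finally, interpolate between the bounds on $\tilde\varphi-\varphi_{\boldsymbol\sigma}$ and on its second derivatives in the variables $\log s_j$. This gives $\nabla_b(\tilde\varphi-\varphi_{\boldsymbol\sigma})=o(|s|^2)$, and hence the lower bound for $\tilde\varphi$. ∎

A closed diffractive geodesic near $\gamma$ gives a critical point of $\Psi$ in all variables, where $G'$ is the set of passages at which it misses the cone point. By (6), $G'=\emptyset$, and then $z=\zeta=0$. So $\gamma$ is isolated. Nondegenerate interior closed geodesics are also isolated. Compactness now proves the finiteness and isolation statements in Theorem 2.

## 4. Reduction to transfer operators

Let $p_1,\dots,p_{2k}\in S^*X^\circ$ be the successive crossings of $\{x=x_0\}$ by $\gamma$, and let $\tau_l$ be the time from $p_l$ to $p_{l+1}$. Take $\varepsilon_0\ll\varepsilon_1\ll x_0$ sufficiently small, and choose:

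* functions $f_l(x)$, locally constant outside $|x-x_0|<\varepsilon_0$, which rise from $0$ to $1$ along $\gamma$ at $p_l$;
* operators $Q_l\in\Psi^0_c(X^\circ)$, microsupported within $O(\varepsilon_0)$ of $p_l$, and microlocally $1$ near the arc of $\gamma$ within time $2\varepsilon_0$ of $p_l$;
* a function $\vartheta\in C_c^\infty(-2\varepsilon_1,2\varepsilon_1)$ equal to $1$ on $[-\varepsilon_1,\varepsilon_1]$.

Put
$$B_l=Q_l\,i[P,f_l],\qquad\mathcal G_l=\int\vartheta(t-\tau_l)e^{it(\lambda-P)}dt .$$
Let $Z_\gamma$ be the compactly supported distribution with
$$\widehat Z_\gamma(\lambda):=\int e^{it\lambda}Z_\gamma(t)\,dt=\operatorname{Tr}[\mathcal G_{2k}B_{2k}\cdots\mathcal G_1B_1].$$
Let $Q_{\rm int}\in\Psi_c^0(X^\circ)$ be microlocally $1$ near the interior closed geodesics of length $L$, and microsupported close to them. Then $\operatorname{Tr}U(t)Q_{\rm int}$ is described by [DG].

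**Lemma 8.** *Each $Z_\gamma$ is smooth away from $L$. Near $L$, modulo smooth functions,*
$$\operatorname{Tr}U(t)=\operatorname{Tr}U(t)Q_{\rm int}+\sum_{\gamma:\,k\ge1}\frac{L^\#}L\,t\,Z_\gamma(t).$$

*Proof.* A change of variables gives
$$tZ_\gamma(t)=t^{2k}\int\prod_l\vartheta\big(t(\theta_{l+1}-\theta_l)-\tau_l\big)\,\Big\langle\prod_lB_l(\theta_l)\Big\rangle\,d\theta,\tag{7}$$
where $\theta_1\in\mathbb R/\mathbb Z$ and $\theta_1<\dots<\theta_{2k+1}=\theta_1+1$. The support lies close to $L$, so Lemma 4 gives the first assertion.

The parametrized closed geodesics of length $L$ form finitely many circles. Insert fine partitions of unity, consisting of *functions* in $\mathcal Q$, at sufficiently many fixed values of $\theta$. This writes $1=\sum\Xi$, where each $\Xi$ is a product of function insertions. By compactness we can arrange that the closed geodesics allowed by any one $\Xi$ are shifts of a single geodesic $c$ by less than $\varepsilon_0/4$.

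Insert $\Xi$ in (7). By Lemma 4, the result is smooth unless $c$ visits $p_1,\dots,p_{2k}$ with the prescribed time gaps, that is, unless $c$ parametrizes $\gamma$. In that case there are exactly $L/L^\#$ configurations $\theta^0$ of such visits. Only the cubes $L|\theta_l-\theta_l^0|\le3\varepsilon_0/2$ contribute. On each cube the factors $\vartheta$ equal $1$, and Lemma 4 lets us drop the $Q_l$.

We have
$$\partial_\theta\langle\cdots f_l(\theta)\cdots\rangle=t\,\langle\cdots i[P,f_l](\theta)\cdots\rangle .$$
There is no jump when $\theta$ crosses an insertion of $\Xi$, because functions commute. Integrate in each $\theta_l$. Near the allowed geodesics, $f_l$ is $1$ at the upper endpoint and $0$ at the lower one. Each cube therefore contributes $\langle\Xi\rangle$, modulo a smooth function.

Similarly, $\langle\Xi\,Q_{\rm int}(0)\rangle$ equals $\langle\Xi\rangle$ modulo a smooth function if $c$ misses the cone points, and is smooth otherwise. Summing over $\Xi$ proves the lemma. ∎

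From now on, families are polynomially bounded in $\lambda$, and $\equiv$ means equality modulo $O(\lambda^{-\infty})$. The operators $\mathcal G_l$ localize to $P/\lambda$ near $1$. At these frequencies smoothing operators are negligible, so (P) propagates semiclassical wavefront sets in $\Sigma$.

Call $u$ a *solution* on an open subset of $\Sigma$ if $(P-\lambda)u\equiv0$ microlocally there. Functions of $P/\lambda$ are microlocal by (P), so it suffices that $(\Delta-\lambda^2)u\equiv0$ there.

In a collar we represent $u$ by
$$v=x^{d/2}\big(\det h(x)/\det h_0\big)^{1/4}u .$$
The *data* of a solution near $p_l$ is the microlocal restriction $R_lu=v|_{x=x_0}$. The microlocal Cauchy problem gives an operator $E_l$ producing the solution with given data, and $u\equiv E_lR_lu$ near $p_l$.

For any $u$, the family $\mathcal G_lB_lu$ is a solution near $p_{l+1}$. Indeed, applying $P-\lambda$ replaces $\vartheta$ by a multiple of $\vartheta'$, and then (P) applies. By cyclicity,
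$$\widehat Z_\gamma\equiv\operatorname{Tr}[M_{2k}\cdots M_1],\qquad M_l=R_{l+1}\mathcal G_lB_lE_l .\tag{8}$$

The wavefront relation of $M_l$ consists of pairs joined by diffractive geodesics of length near $\tau_l$. The only closed chain of such pairs comes from $\gamma$. We may therefore insert between the factors in (8) semiclassical cutoffs to arbitrarily small fixed neighborhoods of the points $(y_j^\pm,0)$.

**Lemma 9.** *Let $\Gamma$ be the set reached from a small neighborhood of $p_{l+1}$ by backward diffractive geodesics in time at most $\tau_l+2\varepsilon_1$. Let $u$ be a solution near $\Gamma$. Suppose that $u\equiv E_lg$ on the part of $\Gamma$ at backward times near $\tau_l$, with $g$ microlocalized sufficiently near the point corresponding to $p_l$. Then $M_lg\equiv R_{l+1}u$ near the point corresponding to $p_{l+1}$.*

*Proof.* Choose $Q\in\mathcal Q$ which, near $\Gamma$, equals $1$ up to backward time $\tau_l-2\varepsilon_0$ and equals $f_l$ from then on. Near $\Gamma$ we have $i(P-\lambda)Qu\equiv i[P,Q]u\equiv B_lE_lg$.

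Let $\vartheta_1(t)$ equal $1$ for $t\le\tau_l$ and $\vartheta(t-\tau_l)$ for $t\ge\tau_l$. Then
$$\int_0^\infty\vartheta_1e^{it(\lambda-P)}\,i(P-\lambda)Qu\,dt=Qu+\int_0^\infty\vartheta_1'e^{it(\lambda-P)}Qu\,dt .$$
Near $p_{l+1}$, (P) shows that the left side is $\mathcal G_lB_lE_lg$ and the right side is $u$, modulo $O(\lambda^{-\infty})$. ∎

Along the segment $\gamma_j$, therefore, $M_l$ is the ordinary transfer FIO, which we call $T_j$.

**Lemma 10.** *With the cutoffs included, the product of the kernels of $T_1,\dots,T_k$ is, modulo $O(\lambda^{-\infty})$,*
$$e^{i\lambda(L-2kx_0)}\prod_j\Big[\Big(\frac{2\pi i}\lambda\Big)^{d/2}i^{-m_j}\Theta_j^{-1/2}\Big]\Big(\frac\lambda{2\pi}\Big)^{2kd}\int e^{i\lambda(W(\zeta)-z\cdot\zeta)}b(z,\zeta;\lambda)\,d\zeta,$$
*where $b$ is a symbol of order $0$ supported near $0$, and $b(0,0;\lambda)=1+O(\lambda^{-1})$.*

*Proof.* The phase parametrizes the correct Lagrangian by §3.1. To find $b(0,0)$ we integrate in $z$, which amounts to computing the localized pairings $\langle T_j1,1\rangle$.

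The solution with data $1$ is the spherical wave from the initial cone point. Its leading amplitude at the final section is $i^{-m_j}|\det A|^{-1/2}$, where $A=A_j(\ell_j-x_0)$. Let $\tilde A$ be the Jacobi matrix started from the other end. Passing to data multiplies the amplitude by $|\det\tilde A|^{1/2}$.

With primes denoting derivatives along $\gamma_j$, the Hessian of the phase on the final section, in the variable $y$, is
$$\tilde A^T(A'A^{-1}-\tilde A'\tilde A^{-1})\tilde A=(\tilde A^TA'-\tilde A'^TA)A^{-1}\tilde A .$$
It is positive definite for small $x_0$, since $-\tilde A'\tilde A^{-1}=x_0^{-1}+O(1)$, while $A'A^{-1}=O(|\log x_0|)$ by (3) and (N1). The Wronskian in parentheses on the right is constant along $\gamma_j$, and equals $A_j(\ell_j)$. Stationary phase now gives the factor in square brackets. ∎

## 5. Scattering by a cone point

We again consider one passage. Fix a small $\delta>0$. Constants $C$ in exponents depend only on $n$ and $k$.

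**Proposition 11.** *Let $\rho_0$ be small, and let $g$ be semiclassically microlocalized in $|\eta|<\rho_0$. There is a solution on $\{x<3x_0\}$, including the cone point, with incoming data $g$ and outgoing data $-ie^{2i\lambda x_0}Sg$. Near $z=0$, the kernel of $S$ satisfies*
$$S(z)\equiv S_0(z;\lambda)+\sum_\sigma\int_0^\infty e^{i\lambda\Phi_\sigma(z,s)}a_\sigma(z,s;\lambda)(\lambda s)^{n/2}\frac{ds}s,\tag{9}$$
*with the following properties.*

1. *$\partial_z^mS_0=O(\lambda^{(C+|m|)\delta})$. At a non-geometric passage, $S_0(0;\lambda)=D+O(\lambda^{-1/4+C\delta})$.*
2. *$a_\sigma$ is supported in $\lambda^{\delta-1}/4\le s\le64\rho_0$, and is bounded under all derivatives $\partial_z$ and $s\partial_s$. For $s\le\rho_0$,*
$$a_\sigma(0,s;\lambda)=c(\sigma)+O\big(s|\log s|+\min(1,\lambda^\delta/(\lambda s))\big).$$

*Proof.* In terms of $v$, the Laplacian is
$$-\partial_x^2+x^{-2}V(x),\qquad V(x)=\nu^2-\tfrac14+xV_1(x).$$
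Here $V_1$ is a smooth family of second order operators on $Y$, and $V(x)$ has principal symbol $|\eta|^2_{h(x)}$.

Let $\phi_0\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\phi(t)=\phi_0(t)-\phi_0(2t)$. Decompose
$$g\equiv\phi_0(\nu/\lambda^\delta)g+\sum_\mu\phi(\nu/\mu)g,\qquad\mu=2^l\lambda^\delta\le16\rho_0\lambda,\quad l\ge1 .$$

**High angular frequencies.** This step is a version, uniform in a scaling parameter, of the description of the scattering matrix in [MZ]. Put $\rho=\mu/\lambda$, $\hbar=1/\mu$ and $x=\rho r$. The equation becomes
$$\big(\hbar^2D_r^2+r^{-2}\hbar^2V(\rho r)-1\big)v=0 .\tag{10}$$
Errors $O(\hbar^\infty)$ are $O(\lambda^{-\infty})$. We treat $\rho\ge0$ and $\hbar$ as independent parameters. The relevant bicharacteristics are those in the proof of Lemma 6.

For $r\ge8$ we solve (10) by the one-way equations
$$\hbar D_rv=\pm(1+r^{-2}Z_\pm(r))v .\tag{11}$$
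Here $Z_\pm$ are compactly microlocalized $\hbar$-pseudodifferential operators on $Y$ which satisfy, microlocally on $1/5\le p\le5$,
$$2Z_\pm+r^{-2}Z_\pm^2\pm\hbar r^2D_r(r^{-2}Z_\pm)+\hbar^2V(\rho r)=O(\hbar^\infty).$$
Their principal symbol is the function $H$ from Lemma 6. Each further term is obtained by dividing by the elliptic symbol $2\sqrt{1-p^2/r^2}$. By induction, every term is a smooth function of $(1/r,\rho r,y,\tilde\eta)$.

After the factors $e^{\pm ir/\hbar}$ are removed, the generators in (11) have symbols bounded in $L^1(dr;C^m)$ for each $m$, uniformly in $\rho$. Divide $[8,x_0/\rho]$ into boundedly many intervals on which the $L^1(dr;C^2)$ norm is small. On each interval, the usual eikonal and transport equations construct the evolution as an FIO, with uniform bounds on phases, amplitudes and remainders.

In $r\le9$, the bicharacteristics stay in $r\ge1/4$ and cross $r=8$ transversally twice. There (10) is a smooth family of real principal type equations on a compact set. The microlocal Cauchy problem continues the incoming solution to an outgoing one, and we may cut it off to $r\ge1/5$.

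Patching gives a solution with incoming data $\phi(\hbar\nu)g$ and outgoing data $-ie^{2i\lambda x_0}S_\mu g$. The operator $S_\mu$ is an $\hbar$-FIO of order zero, uniformly in $\rho$. It quantizes the rescaled scattering map, with action $(\text{length}-2x_0)/\rho$. Estimate (5) also applies to the coefficients of the transport equations. Thus the principal symbol differs by $O(\rho|\log\rho|)$ from its value at $\rho=0$, where the data are taken at $r=\infty$.

At $\rho=0$ the equation separates. On each eigenspace of $\nu$, take the Wronskian with the exact solution $\sqrt rJ_\nu(r/\hbar)$. It vanishes for $r<1/5$, so it is $O(\hbar^\infty)$ at infinity. The asymptotics of $J_\nu$ then give $S_\mu=e^{-i\pi\nu}\phi(\hbar\nu)+O(\hbar^\infty)$ at $\rho=0$, as in [CT].

By (N2) and the Hadamard–Hörmander parametrix on $Y$, the kernel of this operator near $z=0$ is
$$\sum_\sigma\int_0^\infty e^{i\tau w_\sigma(z)}\tilde a_\sigma(z,\tau)\,\tau^{n/2}\frac{d\tau}\tau,\qquad\tilde a_\sigma(0,\tau)=c(\sigma)\phi(\hbar\tau)+O(\hbar).$$

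For $\rho>0$, Lemma 6 shows that the Lagrangian of $S_\mu$ is parametrized by the phases $\rho^{-1}\Phi_\sigma(z,\rho\tilde s)$. These are $O(\rho|\log\rho|)$-close in $C^\infty$ to $\tilde sw_\sigma$. Hence the kernel of $S_\mu$ is a sum of integrals as in (9). The amplitudes are supported in $\rho/4\le s\le4\rho$, are bounded under $\partial_z$ and $s\partial_s$, and at $z=0$ equal
$$c(\sigma)\phi(s/\rho)+O(\rho|\log\rho|+\mu^{-1}).$$
Summing over $\mu$ gives the amplitudes $a_\sigma$ and property 2.

**Low angular frequencies.** Here we perturb from the product cone. Its outgoing Friedrichs resolvent $\mathcal R$ has kernel
$$\tfrac{i\pi}2\sqrt{xx'}\,J_\nu(\lambda x_<)H^{(1)}_\nu(\lambda x_>).$$
We use the standard bounds $|J_\nu(t)|\le\min\big(1,(t/2)^\nu/\Gamma(\nu+1)\big)$, and $|H^{(1)}_\nu(t)|\le Ct^{-1/2}$ for $t\ge2\nu+1$ [Wa]. For $\nu$ in the spectrum, we claim that
$$|J_\nu(t')H_\nu^{(1)}(t)|\le C\langle\nu\rangle t^{-1/4},\qquad0<t'\le t .\tag{12}$$

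This is immediate if $\nu=0$ or $t\ge2\nu+1$. In the remaining case $\nu$ is bounded away from $0$. Write the resolvent as the time integral of the Schrödinger kernel, whose modulus at time $\tau$ is $\sqrt{xx'}\,|J_\nu(xx'/2\tau)|/2\tau$. This bounds the left side of (12) by
$$\frac1\pi\int_0^\infty|J_\nu(u)|\frac{du}u\le C\log(2+\nu),$$
which suffices because $t\le2\nu+1$.

Put $\|v\|_m=\sup_{0<x<4x_0}\|\langle\nu\rangle^mv(x)\|_{L^2(Y)}$, and define
$$v_0=e^{i\lambda x_0-i\pi\nu/2-i\pi/4}\sqrt{2\pi\lambda x}\,J_\nu(\lambda x)g,\qquad v_{l+1}=-\mathcal R\,1_{x<4x_0}\,x^{-1}V_1v_l .$$
Then $\|v_0\|_m\le C\|g\|_{H^{m+1}}$. By (12) and the integrability of $x'^{-3/4}$,
$$\|x^{-1/2}v_{l+1}\|_m\le C_m\lambda^{-1/4}\|v_l\|_{m+3}.$$
Hardy's inequality gives $x^{-1/2}L^2\subset\mathcal D_{-1}$. So each $v_l$ lies locally in the form domain, which is the same for the given and the product metrics. The partial sum $v_0+\dots+v_l$ solves the equation up to $x^{-1}V_1v_l$. For $l\ge1$, this has $\mathcal D_{-1}$ norm $O(\lambda^{-l/4})\|g\|_{H^{3l+3}}$.

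Split each $v_l$ near $x_0$ into incoming and outgoing parts, using smooth multipliers in $D_x/\lambda$. These are uniformly bounded in the sup norms. Bessel's equation and the bounds above give
$$\sqrt{2\pi t}\,J_\nu(t)=2\cos(t-\pi\nu/2-\pi/4)+O(\langle\nu\rangle^3/t).$$
The incoming and outgoing data of $\sum v_l$ are therefore formal series
$$\Big(1+\sum_{l\ge1}K_l^-\Big)g\qquad\text{and}\qquad-ie^{2i\lambda x_0}\Big(e^{-i\pi\nu}+\sum_{l\ge1}K_l^+\Big)g,$$
where $K_l^\pm=O(\lambda^{-l/4}):H^{m+4l}\to H^m$ for all $m$.

The first series has a formal inverse of the same type. Apply this inverse to $\phi_0(\nu/\lambda^\delta)g$, and use the result in place of $g$. Each derivative now costs $\lambda^\delta$, so for $\delta<1/16$ all the series can be summed asymptotically. We obtain a solution with incoming data $\phi_0(\nu/\lambda^\delta)g$ and outgoing data $-ie^{2i\lambda x_0}S_0g$. By Sobolev embedding, the kernel satisfies
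$$\partial_z^m\big(S_0-e^{-i\pi\nu}\phi_0(\nu/\lambda^\delta)\big)=O(\lambda^{-1/4+(C+|m|)\delta}).$$
Where the kernel of $e^{-i\pi\nu}$ is smooth, the cutoff $\phi_0$ changes it by $O(\lambda^{-\infty})$. This proves property 1. ∎

## 6. Proof of Theorem 2

By Lemma 9, the factors in (8) that cross cone points are the operators $-ie^{2i\lambda x_0}S$ of Proposition 11. Insert (9) and Lemma 10 in (8), and expand the product. Each term is indexed by a subset $G'\subset G$ and link geodesics $\sigma_j$ for $j\in G'$. The other passages contribute their factors $S_{0,j}$. The phase is the function $\Psi$ of §3.3.

Apply stationary phase in $(z,\zeta)$, with the $\log s_j$ as parameters. The Hessian has signature $0$ and absolute determinant $1+O(|s|)$. Each derivative of the amplitude costs at most $\lambda^\delta$, and $\delta<1/2$. Modulo $O(\lambda^{-\infty})$, the term is
$$e^{i\lambda L}\prod_j\Big[-i\Big(\frac{2\pi i}\lambda\Big)^{d/2}i^{-m_j}\Theta_j^{-1/2}\Big]\int e^{i\lambda\tilde\varphi(s)}\tilde b(s;\lambda)\prod_{j\in G'}(\lambda s_j)^{n/2}\frac{ds_j}{s_j},\tag{13}$$
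where $\nabla_b^m\tilde b=O(\lambda^{(C+m)\delta})$ and
$$\tilde b=\prod_{j\notin G'}S_{0,j}(0;\lambda)\prod_{j\in G'}a_{\sigma_j}(0,s_j;\lambda)+O\big(\lambda^{C\delta}(|s|+\lambda^{-1})\big).$$

Where $|s|\gtrsim\lambda^{-1/2+\delta}$, integrate by parts in the variables $\log s_j$. By (6), each step gains
$$\frac{\lambda^\delta(\log\lambda)^2}{\lambda|s|^2}\lesssim\lambda^{-\delta}(\log\lambda)^2 .$$
So we may insert $\chi(\lambda^{1/2-\delta}s)$ in (13). The same argument applies to $\mathcal J_{\boldsymbol\sigma}$ and to its $\lambda$-derivative, and gives
$$\mathcal J_{\boldsymbol\sigma}=O(\lambda^{C\delta}),\qquad\partial_\lambda\mathcal J_{\boldsymbol\sigma}=O(\lambda^{-1+C\delta}).\tag{14}$$

On the remaining region, each measure $(\lambda s_j)^{n/2}ds_j/s_j$ has mass $O(\lambda^{n/4+C\delta})$. Since $n\ge2$, the integral in (13) is $O(\lambda^{nk_g/4-1/2+C\delta})$ when $G'\ne G$.

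When $G'=G$, we make three replacements. The errors are stated relative to $\lambda^{nk_g/4}$.

* Replace $\tilde\varphi$ by $\varphi_{\boldsymbol\sigma}$, and $\tilde b$ by its leading product. By Lemma 7 the error is $O(\lambda^{-1/2+C\delta})$.
* Replace $a_{\sigma_j}(0,s_j;\lambda)$ by $c(\sigma_j)$. The error is $O(\lambda^{-1/2+C\delta})$, by property 2 and the bound
$$\int_0^{\lambda^{1/2+\delta}}\min(1,\lambda^\delta/\tau)\,\tau^{n/2-1}d\tau=O(\lambda^{n/4-1/2+C\delta}).$$
* Replace $S_{0,j}(0;\lambda)$ by $D_j$ for $j\notin G$. By property 1 the error is $O(\lambda^{-1/4+C\delta})$.

Since $kd/2-nk_g/4=a(\gamma)$, we obtain
$$\widehat Z_\gamma(\lambda)=e^{i\lambda L}\lambda^{-a(\gamma)}\Big(C_\gamma\sum_{\boldsymbol\sigma}\mathcal J_{\boldsymbol\sigma}(\lambda)\prod_{j\in G}c(\sigma_j)+O(\lambda^{-1/4+C\delta})\Big).$$

By Lemma 8, $\mathcal T_\gamma$ is the Fourier transform of $(L^\#/L)\,t\psi(t)Z_\gamma(t)$. Thus $e^{-i\lambda L}\mathcal T_\gamma$ is the convolution of $e^{-i\lambda L}\widehat Z_\gamma$ with a Schwartz function of integral $L^\#$. Using (14) and taking $\delta$ small gives (1).

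It remains to prove (2). Put $\Lambda=\log\lambda$, and substitute $s_j=\lambda^{-1/2}t_j$ for $j\in G_0$ and $s_j=(\lambda\Lambda)^{-1/2}t_j$ for $j\in G_1$. Then
$$\Lambda^{n|G_1|/4}\mathcal J_{\boldsymbol\sigma}\equiv\int e^{i\varphi_\lambda(t)}\chi(\lambda^{1/2-\delta}s)\prod_jt_j^{n/2}\frac{dt_j}{t_j},$$
$$\varphi_\lambda(t)=q_{\boldsymbol\sigma}(t_{G_0},\Lambda^{-1/2}t_{G_1})+\sum_{j\in G_1}\alpha_jt_j^2\,\frac{\log(1/s_j)}\Lambda .$$
Pointwise, the cutoff tends to $1$ and $\varphi_\lambda\to q_{\boldsymbol\sigma}(t_{G_0},0)+\frac12\sum_{j\in G_1}\alpha_jt_j^2$.

On the support, $\log(1/s_j)/\Lambda\ge1/3$. By (N3) and homogeneity, $|\nabla_bq_{\boldsymbol\sigma}(t_{G_0},0)|\ge c|t_{G_0}|^2$. The remaining terms of $q_{\boldsymbol\sigma}$ are $O(\Lambda^{-1/2}|t|^2)$. Hence, for large $\lambda$ and $|t|\ge1$,
$$|\nabla_b\varphi_\lambda|\ge c|t|^2,\qquad|\nabla_b^m\varphi_\lambda|\le C_m|t|^2 .$$
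Integration by parts shows that the dyadic shell $|t|\sim2^m$ contributes $O(2^{-m})$, uniformly in $\lambda$. We may therefore pass to the limit shell by shell. Finally,
$$\int_0^\infty e^{i\alpha t^2/2}t^{n/2-1}dt=\tfrac12\Gamma(n/4)(2/|\alpha|)^{n/4}e^{i\pi n\operatorname{sgn}(\alpha)/8}.$$
This proves (2). In particular $\mathcal J_{\boldsymbol\sigma}=O(1)$, which gives the regularity statement. ∎

## 7. Examples

### Flat surfaces

Here (N1) and (N2) always hold, $\alpha_j=\beta_j=0$, and
$$q_{\boldsymbol\sigma}=\sum_j\frac{|s_jv_j^+-s_{j+1}v_{j+1}^-|^2}{2\ell_j},$$
with vectors compared by parallel transport. If (N3) fails at $s$, Euler's identity gives $q_{\boldsymbol\sigma}(s)=0$. Then all $s_j$ are equal and positive, and $\gamma$ bounds a cylinder of closed geodesics. So Theorem 2 applies at every length that is not the length of a cylinder family, with any number of geometric diffractions.

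Two checks of the constants are available.

First, take two geometric passages on opposite sides, with segments of lengths $b$ and $L-b$. Then $q=L(s_1+s_2)^2/(2b(L-b))$ and $\mathcal J\to ib(L-b)/L$. Formula (1) gives the singularity
$$\frac{\sqrt{b(L-b)}}{4\pi^2i}\,(t-L-i0)^{-1},$$
which is formula (0.1) of [FHH].

Second, blow up one point on a simple closed geodesic of a smooth oriented surface. There are two link geodesics, and their half-line integrals combine into one Fresnel integral. The modulus of (1) tends to $L|\det(\mathrm{Id}-\mathcal P_\gamma)|^{-1/2}$, where $\mathcal P_\gamma$ is the linearized Poincaré map. This agrees with [DG].

### Proof of Theorem 3(a)

Let $b>0$ be irrational. Take $g=dx^2+b^2\sin^2x\,d\theta^2$ on $[0,\pi]\times\mathbb R/2\pi\mathbb Z$, modulo $(x,\theta)\sim(\pi-x,\theta+\pi)$.

In time $\pi$, a geodesic missing the cone point changes $\theta$ by $\pm\pi/b$. A geometric passage also changes $\theta$ by $\pm\pi/b$, and every segment from the cone point to itself has length $\pi$. Hence $\pi\notin\mathrm{Geo}$.

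The eigenvalues of $P'=\sqrt{\Delta+1/4}$ are $m+|l|/b+1/2$, where $m\ge0$, $l\in\mathbb Z$ and $m+l$ is even. With $\epsilon_l\in\{0,1\}$ the parity of $l$,
$$\operatorname{Tr}e^{-itP'}=\frac{e^{-it/2}}{1-e^{-2i(t-i0)}}\sum_le^{-it(|l|/b+\epsilon_l)} .$$
The last sum is smooth near $t=\pi$, where it equals $i\tan(\pi/2b)\ne0$. So this trace has a simple pole at $\pi$. Since $e^{-itP}$ is $e^{-itP'}$ times a classical symbol $1+O(1/P')$, the trace of $U(t)$ has the same leading singularity. Thus $|\mathcal T_\psi(\lambda)|$ has a nonzero limit. ∎

### Proof of Theorem 3(b)

Take a closed hyperbolic $n$-manifold and a shortest closed geodesic $\gamma$, of length $L$. It is simple. Multiply the metric by a factor close to $1$, equal to $1$ on $\gamma$ and larger elsewhere. This gives a negatively curved metric $g_0$ for which $\gamma$ and its reverse are the only shortest noncontractible closed curves.

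Write $g_0=dx^2+x^2h^0(x)$ in polar coordinates at a point $o\in\gamma$. Then $h^0(x)$ is the round metric up to $O(x^2)$, and $\gamma$ determines antipodal points $y^\pm$. Fix a meridian $\sigma$ joining them. Choose a smooth $b\ge0$ on the sphere which vanishes on $\sigma$, has positive definite transverse Hessian at the midpoint of $\sigma$, and does not vanish identically on any other meridian. With a cutoff $\chi\ge0$ of small support, equal to $1$ near $0$, put
$$g_\varepsilon=dx^2+x^2\big(1+\varepsilon\chi(x)(x+b(y))\big)^2h^0(x),\qquad\varepsilon>0 .$$
This is a conic metric, and $g_\varepsilon\ge g_0$.

The geodesics from $o$ are unchanged, so (N1) holds for $\gamma$. The only link curve of length $\pi$ from $y^-$ to $y^+$ is $\sigma$. Its index form is the round one plus $\varepsilon\int\operatorname{Hess}b$, which is positive definite, so (N2) holds. Along $\sigma$ we have $K(\dot\sigma)=\varepsilon$. Thus $\alpha=2\varepsilon\ne0$, and (N3) holds.

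For small $\varepsilon$, the only closed diffractive geodesics of length $L$ are $\gamma$ and its reverse. To see this, note that $x^2$ is strictly convex near $o$, uniformly in $\varepsilon$. As $\varepsilon\to0$, such geodesics therefore subconverge uniformly to a closed $g_0$-geodesic, or to a union of geodesic loops at $o$, of total length $L$. In negative curvature each such loop is noncontractible, so the limit is $\gamma$ or its reverse. For small $\varepsilon$ the geodesics are thus noncontractible. Their $g_0$-length is at most $L$, so they coincide with $\gamma$ or its reverse.

The two orientations give equal nonzero leading terms in (1) and (2), with $k=k_g=|G_1|=1$. ∎
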